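\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\al{\alpha}
\newcommand\Wa{\widehat{W}^Y}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\supp{\operatorname{supp}}

\title[Landau-Zener scattering for the delta Bose gas]
{Landau-Zener scattering for the delta Bose gas and the Plancherel
measure of affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
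We solve in real time the nonstationary Schr\"odinger equation for the quantum Bose gas on the circle with delta-function interactions of strength proportional to $1/t$, and for its analogs for all root systems. The couplings may have either sign. Contour integrals of Hall-Littlewood polynomials give an orthonormal basis of solutions. We prove that position and binding energy at the resonance $t=0$ are distributed according to the spherical Plancherel measure of an affine Hecke algebra, and we compute the scattering matrix for the passage through the resonance. As an application we obtain the exact law of the bound clusters into which an attractive condensate breaks up, and the cluster densities in the thermodynamic limit.
\end{abstract}
\maketitle

\section{Introduction}

The quantum Bose gas on the circle with pairwise delta-function interactions \cite{LL} and its root system analogs \cite{Ga,GS,EOS} have a well developed stationary theory. For repulsive coupling the Bethe wave functions form an orthogonal basis with determinantal norms, see \cite{K,Do} for the Bose gas and \cite{vD,Pl} for recent work, including the root system case. Far less is known when the coupling varies in time. In this paper we solve the dynamics for a coupling proportional to $1/t$, and we show that it is governed by the harmonic analysis of affine Hecke algebras.

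The relevant equation was found by Hartwig and Stokman \cite{HS}, who derived it from the Casimir element of an extended trigonometric Cherednik algebra at level $\kappa$. They constructed solutions as theta-like series of plane waves, converging for $\re\kappa>0$. The time evolution is unitary when $\kappa$ is purely imaginary, which is the boundary of this domain. There, after a change of variables, the type $A$ equation becomes
\begin{equation}\label{LLeq}
i\partial_t\psi=\Bigl(-\tfrac12\Delta\pm\frac{\gamma}{|t|}\sum_{1\le i<j\le N}\delta(x_i-x_j)\Bigr)\psi,\qquad x\in(\R/L\Z)^N,\quad \gamma>0 .
\end{equation}
The gas is free at $t=-\infty$, and its coupling diverges at $t=0$. Equivalently, the one dimensional scattering length moves linearly in time through zero. This models a sweep through a confinement-induced resonance \cite{Ol,Ha}, and it is a natural many body Landau-Zener problem for the Bose gas. One wants to know in which state the gas reaches the resonance, which bound states it forms, and in which state it leaves.

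Exactly solvable many body Landau-Zener problems are known for Gaudin type Hamiltonians with finitely many modes \cite{Si,Yu}, including a reaction between atomic and molecular condensates \cite{MCSS}. Field theories with linear dispersion and time dependent couplings have been reduced to quantum Knizhnik-Zamolodchikov equations, see \cite{Pa}. On the line a coupling $\gamma/t$ can be made constant by a lens transformation, as used in imaginary time in \cite{BLR}, and the dynamics at constant coupling is given by known integral formulas \cite{BPG,TW}. On the circle the same transformation makes the circle expand, so the problem remains time dependent. To our knowledge no transition probabilities were known for \eqref{LLeq} with $N$ arbitrary.

A second source of this paper is the work of Heckman and Opdam \cite{HO}. They identified the spectral measure of the gas on the line with a Plancherel measure for the graded Hecke algebra. The affine Hecke algebra itself belongs to $p$-adic groups and to lattice models, from which the continuum gas is obtained as a limit. We will see that it also acts in the driven continuum gas, with no limit taken. Its parameter is the Landau-Zener exponential $q=e^{\mp2\pi\gamma/L}$.

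We now describe the results. They hold for every reduced crystallographic root system and all real coupling constants. Theorem \ref{basis} gives an explicit unitary map from $L^2(\nu_q)$ onto the space of solutions, where $\nu_q$ is the spherical Plancherel measure. It sends the Hall-Littlewood polynomial $P_\mu$ to the solution which is asymptotic to the free state with momentum $\mu$. Theorem \ref{resonance} shows that the spectral variable $y$ of $\nu_q$ is what one observes at the resonance: $\re y$ is the position, and $-|\im y|^2/2t^2$ is the energy to leading order. In particular, for attractive couplings the discrete series appear as bound states, formed with probabilities given by Plancherel masses. Theorem \ref{sweep} gives the scattering matrix for the complete sweep from repulsion to attraction. Up to normalization it is the transition matrix between the Hall-Littlewood bases with parameters $q$ and $q^{-1}$.

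For a condensate evolving under \eqref{LLeq} the outcome is completely explicit (Theorem \ref{gas} and Corollary \ref{cuts}). A repulsive condensate arrives at the resonance distributed as Gaudin's ensemble \cite{Ga66} from random matrix theory. An attractive condensate breaks up into bound clusters, whose sizes obey the following rule. \emph{Put the $N$ particles in a row and cut the $j$th link with probability $e^{-2\pi\gamma j/L}$, independently for $j=1,\ldots,N-1$. The pieces have the law of the clusters.} In the thermodynamic limit at density $\rho$, the number of clusters per unit length is therefore $(1-e^{-2\pi\gamma\rho})/2\pi\gamma$.

Our amplitudes solve the scalar case of the difference Knizhnik-Zamolodchikov equations of \cite{HS}. That such equations connect graded and affine Hecke algebras is an idea of Cherednik \cite{Ch}, and encoding bound states in a shifted contour goes back to \cite{HO}. We need no residue calculus, because one curved contour localizes the solutions at the resonance for all root systems at once. We treat scalar wave functions only, not the vector valued equations of \cite{HS}.

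\section{The Schr\"odinger equation and the Plancherel measure}

\subsection{Notations}
Let $V$ be a Euclidean space of dimension $n$. We extend its scalar product bilinearly to $V_\C$ and write $y^2=(y,y)$. Let $R\subset V$ be a reduced crystallographic root system, not necessarily spanning $V$, with positive roots $R^+$ and Weyl group $W$. Fix a full lattice $Y\subset V$ containing the coroots and satisfying $(Y,R)\subseteq\Z$. Write $X$ for the dual lattice, $X^+$ for its dominant elements, and $\Wa=W\ltimes Y$.

The fundamental alcove is $A=\{x\in V\mid 0<(\al,x)<1\ \ \forall\al\in R^+\}$. Put
\[
a_\al(y)=(\al,y),\qquad a_{-\al}(y)=1-(\al,y)\qquad(\al\in R^+).
\]
The $a_\al$ ($\al\in R$) are exactly the affine roots with values in $(0,1)$ on $A$. They are permuted by the stabilizer $\Omega\subset\Wa$ of $A$. We call $a=a_\al$ simple if it vanishes on a wall of $A$. The reflection $s_a$ in that wall then permutes the $a_\beta$ with $\beta\ne\pm\al$.

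Set $\cO=V/\Wa$ and $\cO_\C=V_\C/\Wa$. We identify $\Omega$-invariant functions on $\overline A$ with functions on the compact space $\cO$, and with $W$-invariant functions on $V/Y$. Let $\cH=L^2(V/Y)^W$, with normalized Haar measure $dx$, and $\cH^1=H^1(V/Y)^W$. Scalar products are linear in the second argument.

Throughout, $k:R\to\R$ is a $W$-invariant function and
\[
q_\al=e^{-2\pi k_\al}.
\]
We write $k>0$ if all $k_\al$ are positive. The letter $C$ denotes varying constants.

\subsection{The equation}
For $t>0$ and $\phi\in\cH^1$ put
\[
h_t(\phi)=\tfrac12\|\nabla\phi\|^2+t^{-1}B(\phi),\qquad
B(\phi)=\sum_{\al\in R^+}\sum_{m\in\Z}k_\al\int_{V/Y}\delta((\al,x)+m)|\phi(x)|^2dx .
\]
By the trace inequality $|B(\phi)|\le C\|\phi\|\,\|\phi\|_{H^1}$, the form $h_t$ is closed and bounded below. Let $H(t)$ be the associated self-adjoint operator. Suppose that $\phi$ is smooth and $\Omega$-invariant on $\overline A$, and that for each simple $a_\al$,
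\begin{equation}\label{robin}
t\,\partial_\al\phi=k_\al\phi\quad\text{on the wall }a_\al=0 .
\end{equation}
Then Green's formula shows that $\phi$ is in the domain of $H(t)$, and $H(t)\phi=-\frac12\Delta\phi$ on $A$. We study
\begin{equation}\label{SE}
i\partial_t\psi=H(t)\psi,\qquad t>0 .
\end{equation}
The map $\psi(t)\mapsto\overline{\psi(-t)}$ turns this into the equation on $t<0$ with couplings $k_\al/|t|$.

A \emph{strong solution} is a $C^1$ function $\psi:(0,\infty)\to\cH$ with $\psi(t)$ in the domain of $H(t)$ and satisfying \eqref{SE}. It is continuous in $\cH^1$, and scalar products of strong solutions are constant. The forms $h_t$ have a common domain and are smooth in $t$. By Kisy\'nski's theorem \cite{Ki} there is therefore a unitary propagator whose orbits through the domain of $H(t_0)$ are strong solutions. A \emph{solution} is any orbit of this propagator. Strong solutions satisfy
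\begin{equation}\label{energy}
\tfrac{d}{dt}h_t(\psi(t))=-t^{-2}B(\psi(t)).
\end{equation}
Indeed, with $\psi=\psi(t)$ and $\psi'=\psi(t')$ the increment equals
$\langle\psi'-\psi,H(t')\psi'\rangle+\langle H(t)\psi,\psi'-\psi\rangle+(h_{t'}-h_t)(\psi,\psi')$, and the first two terms cancel to first order.

\begin{rema}
If $\psi$ solves \eqref{SE}, then $s^{-n/2}e^{iv^2/2s}\,\overline{\psi(1/s,v/s)}$ solves the Schr\"odinger equation in time $s$ with potential $\sum_{\al\in R^+,m\in\Z}k_\al\delta((\al,v)+ms)$. Up to the normalization of $k$, this is the scalar nonstationary equation of \cite[\S4]{HS} at level $\kappa=i$.
\end{rema}

\subsection{Hall-Littlewood polynomials}
Put $e_\mu(y)=e^{-2\pi i(\mu,y)}$ for $\mu\in X$. The orbit sums $m_\mu=\sum_{\mu'\in W\mu}e_{\mu'}$ ($\mu\in X^+$) form a basis of the coordinate ring $\cP$ of $\cO_\C$, and an orthogonal basis of $\cH$. The algebra $\cP$ has the involution $f^*(y)=\overline{f(\bar y)}$.

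For $\mu\in X^+$ let $W_\mu$ be its stabilizer and $R_\mu^+=\{\al\in R^+\mid(\al,\mu)=0\}$. Set
\[
W_\mu(q)=\sum_{w\in W_\mu}\ \prod_{\al\in R^+:\,w\al\notin R^+}q_\al,\qquad W(q)=W_0(q),\qquad
\mathbf c=\prod_{\al\in R^+}\frac{1-q_\al e_{-\al}}{1-e_{-\al}} .
\]
The Hall-Littlewood polynomials are
\[
P_\mu(y)=P_\mu(y;q)=W_\mu(q)^{-1}\sum_{w\in W}e_{w\mu}(y)\,\mathbf c(w^{-1}y).
\]
We use the following results of Macdonald \cite{M1}, \cite[\S10]{M2}. The $P_\mu$ are unitriangular in the $m_\mu$ for the dominance order, with coefficients polynomial in $q$. One has $P_0=1$. If $k>0$, then
\begin{equation}\label{orth}
\frac{W(q)}{|W|}\int_{V/Y}\overline{P_\mu}P_{\mu'}\,|\mathbf c|^{-2}dx=\delta_{\mu\mu'}\frac{W(q)}{W_\mu(q)} .
\end{equation}

For $f\in\cP$ let $\ell_q(f)$ be the constant term of $f/\mathbf c$, expanded in powers of the $e_{-\al}$ ($\al\in R^+$). It is a polynomial in $q$.

\begin{prop}\label{planch}
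For each real $k$ there is a unique compactly supported probability measure $\nu_q$ on $\{y\in\cO_\C\mid\bar y=y\}$ with $\int f\,d\nu_q=\ell_q(f)$ for all $f\in\cP$. The $P_\mu$ form an orthogonal basis of $L^2(\nu_q)$, with squared norms $W(q)/W_\mu(q)$. If $k>0$ then $\nu_q=W(q)|W|^{-1}|\mathbf c|^{-2}dx$ on $\cO$.
\end{prop}
\begin{proof}
Let $k>0$. Symmetrizing and using $P_0=1$ gives $\ell_q(f)=W(q)|W|^{-1}\int f|\mathbf c|^{-2}dx$. Hence $\ell_q(P_\mu^*P_{\mu'})$ equals the right hand side of \eqref{orth}. Both sides are rational in $q$, so this holds for all real $k$. Thus $\ell_q(f^*f)$ is positive definite.

The number $\ell_q(f)$ is the integral of $f/\mathbf c$ over a shifted torus $T=i\eta+V/Y$, with $\eta$ deep in the dominant chamber. So $|\ell_q(f)|\le C\sup_T|f|$. For $p\in\cP$, repeated use of the Cauchy-Schwarz inequality gives
\[
\ell_q(f^*p^*pf)\le\ell_q(f^*f)^{1-2^{-j}}\ell_q\bigl(f^*(p^*p)^{2^j}f\bigr)^{2^{-j}}.
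\]
Letting $j\to\infty$, we see that multiplication by $p$ is bounded. The $*$-characters of $\cP$ are the points $y\in\cO_\C$ with $\bar y=y$, so the spectral theorem yields $\nu_q$. Uniqueness and the density of $\cP$ follow from the Stone-Weierstrass theorem.
\end{proof}

\begin{rema}
Under the Satake isomorphism, $\ell_q$ is the normalized trace of the spherical part of the affine Hecke algebra of $W\ltimes X$ with parameters $q_\al^{-1}$. So $\nu_q$ is the spherical Plancherel measure, described in \cite{M1,Op}. For $q_\al=1/p$ it is that of a split $p$-adic group. For $k<0$ it has additional components on residual cosets. Its atoms are the spherical discrete series, weighted by their normalized formal degrees. The proofs below do not use this description.
\end{rema}

\section{Time dependent Bethe wave functions}

In this section we construct solutions of \eqref{SE} as superpositions of Gaussian wave packets. We compute their asymptotics for large $t$ and deduce that they are complete.

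\subsection{The amplitude}
Put $Z_q=(W(q)/|W|)^{1/2}$, and define
\[
\Theta(y)=\Theta_k(y)=Z_q\prod_{\al\in R^+}\frac{\sin\pi(\al,y)}{\pi q_\al^{1/2}}\prod_{\al\in R}\Gamma(a_\al(y)-ik_\al),\qquad
G_\al(z)=\frac{\Gamma(z-ik_\al)}{\Gamma(z+ik_\al)} .
\]
Let $d_\al(y)$ be the distance from $a_\al(y)$ to $ik_\al-\Z_{\ge0}$. For $R'\subseteq R$, we say that a meromorphic function $F$ on $V_\C$ is of \emph{type} $R'$ if
\[
|F(y)|\le Ce^{C|y|}\prod_{\al\in R'}\bigl(1+d_\al(y)^{-1}\bigr).
\]

\begin{lem}\label{amp}
\begin{enumerate}
\item $\Theta$ is $\Omega$-invariant. If $a=a_\al$ is simple, then $(a-ik_\al)\Theta$ is odd under $s_a$.
\item On $A$ we have $|\Theta|=Z_q/|\mathbf c|>0$. For $\mu\in X^+$,
\begin{equation}\label{expand}
\Theta P_\mu=\frac{Z_q}{W_\mu(q)}\sum_{w\in W}e_{w\mu}\prod_{\al\in wR^+}G_\al(a_\al).
\end{equation}
\item The term indexed by $w$ in \eqref{expand} is of type $wR^+$.
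\end{enumerate}
\end{lem}
\begin{proof}
(1) The product of the sines is $\Omega$-invariant and odd under $s_a$. The reflection $s_a$ permutes the Gamma factors with index different from $\pm\al$. The remaining two, multiplied by $a-ik_\al$, give $\Gamma(1+a-ik_\al)\Gamma(1-a-ik_\al)$, which is even.

(2) Let $\al\in wR^+$ and $z=a_\al(y)$. The pair $\pm\al$ contributes
\[
\frac{\sin\pi z}{\pi q_\al^{1/2}}\Gamma(z-ik_\al)\Gamma(1-z-ik_\al)\quad\text{to }\Theta(y),\qquad
q_\al^{1/2}\frac{\sin\pi(z+ik_\al)}{\sin\pi z}\quad\text{to }\mathbf c(w^{-1}y).
\]
By the reflection formula their product is $G_\al(z)$. This gives \eqref{expand}. Since $|G_\al|=1$ on $(0,1)$, it also gives $|\Theta|$.

(3) By Stirling's formula,
\begin{equation}\label{stirling}
G_\al(z)=z^{-2ik_\al}\bigl(1+O(|z|^{-1})\bigr)\qquad(|\arg z|\le3\pi/4,\ z\to\infty).
\end{equation}
So $G_\al$ is bounded on $\re z\ge\frac12$. For $\re z\le\frac12$ use
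$G_\al(z)=G_\al(1-z)\sin\pi(z+ik_\al)/\sin\pi(z-ik_\al)$.
\end{proof}

\subsection{Contour integrals}
Put $\Pi_\al=\{\eta\in V\mid(\al,\eta)=k_\al\}$. We call a Lipschitz map $u:V\to V$ \emph{$R'$-admissible} if
\begin{itemize}
\item $u(\eta)-\epsilon\eta$ is bounded for some $\epsilon>0$, and
\item $\inf_{\eta\in\Pi_\al}a_\al(u(\eta))>0$ for all $\al\in R'$.
\end{itemize}
For such $u$ and for $F$ of type $R'$, define
\[
I_u(F)(t,x)=(2\pi it)^{-n/2}\int e^{i(y-x)^2/2t}F(y)\,dy,\qquad y=u(\eta)+i\eta\quad(\eta\in V),
\]
where $dy=\det(Du(\eta)+i)\,d\eta$.

On this contour $d_\al(y)\ge\max\{|(\al,\eta)-k_\al|,\,a_\al(u(\eta))\}$. Hence for $\al\in R'$,
\begin{equation}\label{poles}
d_\al(y)\ge C^{-1}\inf_{\Pi_\al}a_\al\circ u,
\end{equation}
where $C$ depends only on $R$ and the Lipschitz constant of $u$. Moreover, for real $x$,
\begin{equation}\label{gauss}
|e^{i(y-x)^2/2t}|=e^{-(u(\eta)-x,\eta)/t}.
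\end{equation}
So the integral converges, is smooth in $(t,x)$, and satisfies $i\partial_tI_u=-\frac12\Delta I_u$. The $R'$-admissible maps form a convex set, and the estimates are uniform along segments. By Stokes' theorem, $I_u(F)$ does not depend on $u$.

For $b\in A$ and small $\epsilon>0$ the map $u(\eta)=b+\epsilon\eta$ is $R$-admissible. We define the \emph{time dependent Bethe wave function} of $f\in\cP$ by
\begin{equation}\label{psi}
\psi_f(t,x)=(2\pi it)^{-n/2}\int_{b+(\epsilon+i)V}e^{i(y-x)^2/2t}\,\Theta(y)f(y)\,dy,\qquad x\in\overline A .
\end{equation}

\begin{prop}\label{solves}
The function $\psi_f$ is a strong solution of \eqref{SE}. As $t\downarrow0$ it converges to $\Theta f$, uniformly on compact subsets of $A$. If $k>0$ the convergence is uniform on $\overline A$.
\end{prop}
\begin{proof}
The function $\psi_f$ is $\Omega$-invariant, because $\Theta f$ is and because $b$ is arbitrary. It remains to check \eqref{robin}. Let $a=a_\al$ be simple and $a(x)=0$. Then
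\[
(t\partial_\al-k_\al)\psi_f(t,x)=-i(2\pi it)^{-n/2}\int e^{i(y-x)^2/2t}(a(y)-ik_\al)\Theta(y)f(y)\,dy .
\]
The identity $(z-ik_\al)G_\al(z)=(z+ik_\al)G_\al(z+1)$ shows that the pole at $a(y)=ik_\al$ has disappeared. So for small $\epsilon$ we may move $b$ to an interior point of the wall $a=0$. The contour and its measure are then $s_a$-invariant, and the integrand is odd by Lemma \ref{amp}(1). The integral therefore vanishes.

For the limit, take $u(\eta)=x+\epsilon\eta$ and substitute $\eta=\sqrt t\,v$. Then $\psi_f(t,x)$ is the integral of $(\Theta f)(x+\sqrt t(\epsilon+i)v)$ against a fixed complex Gaussian of total mass one. Now apply dominated convergence. If $k>0$, then $u(\eta)=x+\eta$ is admissible uniformly in $x\in\overline A$.
\end{proof}

\subsection{Asymptotics and completeness}
Fix a regular dominant vector $\varrho\in V$. For $\mu\in X^+$ put
\begin{align*}
\sigma_\mu&=\sum_{\al\in R_\mu^+}k_\al+2\sum_{\al\in R^+\setminus R^+_\mu}k_\al,\\
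C_\mu&=\frac{Z_q|W_\mu|}{W_\mu(q)(2\pi i)^{n/2}}\prod_{\al\in R^+\setminus R_\mu^+}(2\pi(\al,\mu))^{-2ik_\al}\int_{\varrho+(1+i)V}e^{iz^2/2}\prod_{\al\in R_\mu^+}(\al,z)^{-2ik_\al}dz .
\end{align*}

\begin{thm}\label{basis}
Let $k$ be any real $W$-invariant function on $R$.
\begin{enumerate}
\item For $\mu\in X^+$ we have, uniformly in $x$,
\[
\lim_{t\to\infty}e^{2\pi^2i\mu^2t}\,t^{i\sigma_\mu}\psi_{P_\mu}(t,x)=C_\mu m_\mu(x).
\]
\item For each $t>0$ the map $f\mapsto\psi_f(t,\cdot)$ extends to a unitary operator
\[
U(t):L^2(\nu_q)\longrightarrow\cH .
\]
\end{enumerate}
In particular the propagator of \eqref{SE} is $U(t)U(t_0)^{-1}$. The solutions
\[
\Psi^k_\mu(t)=(W_\mu(q)/W(q))^{1/2}\,U(t)P_\mu\qquad(\mu\in X^+)
\]
form an orthonormal basis at each time, and up to phases they are asymptotic to the free states $m_\mu/\|m_\mu\|$.
\end{thm}
\begin{proof}
(1) We integrate \eqref{expand} term by term. For the term indexed by $w$ we use
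\[
u(\eta)=x+w(2\pi t\mu+\sqrt t\varrho)+\eta,
\]
which is $wR^+$-admissible for large $t$ and all $x\in\overline A$. So $y=x+w(2\pi t\mu+\sqrt tz)$ with $z\in\varrho+(1+i)V$. Completing the square, the integral of this term becomes
\[
\frac{e^{-2\pi^2i\mu^2t}e_{w\mu}(x)}{(2\pi i)^{n/2}}\int_{\varrho+(1+i)V}e^{iz^2/2}\prod_{\al\in R^+}G_\al\bigl(a_{w\al}(x)+2\pi t(\al,\mu)+\sqrt t(\al,z)\bigr)dz .
\]
Each argument of $G_\al$ lies on a line $b+(1+i)\R$ with $b\ge\sqrt t(\al,\varrho)$. So \eqref{stirling} applies and all factors are bounded. If $(\al,\mu)>0$, then $t^{2ik_\al}G_\al$ tends to $(2\pi(\al,\mu))^{-2ik_\al}$. If $(\al,\mu)=0$, then $t^{ik_\al}G_\al$ tends to $(\al,z)^{-2ik_\al}$. These limits are uniform in $x$, since $0\le a_{w\al}(x)\le1$. Dominated convergence and summation over $w$ prove (1).

(2) Scalar products of solutions are constant. By (1) the $\psi_{P_\mu}$ are thus orthogonal, with squared norms $|C_\mu|^2\|m_\mu\|^2$. For $k>0$ we can also let $t\downarrow0$. Proposition \ref{solves}, Lemma \ref{amp}(2) and \eqref{orth} then give
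\[
|C_\mu|^2\|m_\mu\|^2=W(q)/W_\mu(q).
\]
Both sides are real analytic in $k$, so this holds for all real $k$. By Proposition \ref{planch}, $U(t)$ is an isometry.

For $t\ge1$ and a large constant $C_0$, the form $h_t+C_0\|\cdot\|^2$ is uniformly equivalent to $\|\cdot\|_{H^1}^2$. As $t^{-2}$ is integrable, \eqref{energy} and Gronwall's lemma show that strong solutions are bounded in $\cH^1$ for $t\ge1$. So $\{\psi(t)\mid t\ge1\}$ is precompact in $\cH$. By density and unitarity this is true for every solution. If a solution $\psi$ is orthogonal to all $\psi_{P_\mu}$, then $\psi(t)\to0$ weakly by (1). By precompactness $\|\psi(t)\|\to0$, so $\psi=0$. Hence $U(t)$ is onto.
\end{proof}

\section{The resonance}

We now turn to the limit $t\downarrow0$. For attractive couplings part of the wave function collapses onto the walls of the alcove, and the pointwise limit in Proposition \ref{solves} does not detect it. We first construct a contour which keeps track of this part.

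\subsection{A localizing contour}
\begin{lem}\label{field}
There is a $W$-equivariant, semialgebraic Lipschitz map $\xi:V\to V$ such that
\begin{enumerate}
\item $\xi(\eta)-\eta$ is bounded,
\item $(\al,\xi(\eta))=0$ whenever $\al\in R$ and $\eta\in\Pi_\al$,
\item $(\xi(\eta),\eta)\ge0$, with equality only on a finite set $S$, on which $\xi$ vanishes.
\end{enumerate}
\end{lem}
\begin{proof}
We take $\xi=\xi_0+\xi_1$. Let $K$ run over the nonempty intersections of the hyperplanes $\Pi_\al$, including $K=V$. Let $\pi_K$ be the orthogonal projection onto the linear space parallel to $K$. Put
\[
\xi_0(\eta)=\frac1{1+|\eta|}\sum_K\chi_K(\eta)\,\pi_K\eta,\qquad
\chi_K(\eta)=\prod_{\al:\,K\not\subseteq\Pi_\al}\min\{1,|(\al,\eta)-k_\al|\}.
\]
This map is bounded and Lipschitz. It satisfies (2), since for $\eta\in\Pi_\al$ either $\chi_K(\eta)=0$ or $(\al,\pi_K\eta)=0$. Clearly $(\xi_0(\eta),\eta)\ge0$, and equality forces every summand to vanish. The smallest $K$ containing $\eta$ has $\chi_K(\eta)>0$. So equality implies that $\eta$ is the point of this $K$ nearest to the origin. There are finitely many such points.

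Let $\al_j$ be the simple roots of $R^+$ and $\omega_j$ the fundamental coweights in the span of $R$. Put $k_*=\max_\al|k_\al|$. For dominant $\eta$ set
\[
\xi_1(\eta)=\eta-\sum_j\min\{(\al_j,\eta),k_*\}\,\omega_j .
\]
This map preserves the dominant chamber and each of its walls. It therefore extends to a $W$-equivariant, continuous, piecewise linear map satisfying (1). Let $\eta$ be dominant with $|(\al,\eta)|\le k_*$. Every $\al_j$ in the support of $\al$ then has $(\al_j,\eta)\le k_*$, hence $(\al_j,\xi_1(\eta))=0$. This gives (2). Finally $(\xi_1(\eta),\eta)\ge|\xi_1(\eta)|^2$, because $(\omega_j,\xi_1(\eta))\ge0$. This gives (3) for $\xi$.
\end{proof}

Let $S$ be the zero set of $(\xi(\eta),\eta)$; it is $W$-stable. Fix $b\in A$. For $x\in\overline A$ and $0<t<1$ put
\[
u_{t,x}(\eta)=x+t(b-x)+\xi(\eta).
\]
On $\Pi_\al$ we have $a_\al\circ u_{t,x}\ge t\,a_\al(b)$, so $u_{t,x}$ is $R$-admissible.

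\begin{lem}\label{local}
There is an integer $M\ge1$ with the following property. Let $\Phi(x,y)$ be continuous in $x\in V$ and entire in $y$, with $|\Phi(x,y)|\le Ce^{C|y|^2}$ locally uniformly in $x$. Suppose that $\Phi(x,x+i\eta)=0$ for all $\eta\in S$ and all $x$. Then for $f\in\cP$,
\[
\lim_{t\downarrow0}I_{u_{t,x}}\bigl(\Phi(x,\cdot)^M\Theta f\bigr)(t,x)=0,
\]
uniformly for $x$ in compact subsets of $\overline A$.
\end{lem}
\begin{proof}
Let $d(\eta)$ be the distance from $\eta$ to $S$. Outside a large ball, $(\xi(\eta),\eta)\ge\frac12|\eta|^2$. On that ball, the \L ojasiewicz inequality \cite[Cor.~2.6.7]{BCR} gives $(\xi(\eta),\eta)\ge C^{-1}d(\eta)^\theta$ for some $\theta\ge1$.

On the contour, $|\Theta f|\le Ct^{-|R|}e^{C|\eta|}$ by \eqref{poles}. Since $\xi$ is Lipschitz and vanishes on $S$, the point $y$ lies within $C(t+d(\eta))$ of $x+iS$. By Cauchy's estimates, $|\Phi(x,y)|\le C(t+d(\eta))e^{C|\eta|^2}$. By \eqref{gauss}, for small $t$ the integral converges and is bounded by
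\[
Ct^{-n/2-|R|}\int_V(t+d(\eta))^Me^{C|\eta|^2}e^{-(\xi(\eta),\eta)/t}d\eta=O\bigl(t^{M/\theta-n/2-|R|}\bigr).
\]
Take $M>\theta(n/2+|R|)$.
\end{proof}

Let $x_0\in\cO$ and $y_0\in\supp\nu_q$. Let $S'\subseteq S$ be a $W$-stable subset such that $y_0\notin x_0+iS'$ in $\cO_\C$. Choose $p\in\cP$ with $p(y_0)=0$ and $p=1$ on $x_0+iS'$. Write
\begin{equation}\label{Phi}
\Phi_{S'}(x,y)=\prod_{\eta\in S'}\bigl(p(y)-p(x+i\eta)\bigr),\qquad \Phi_{S'}(x,y)^M=\sum_{j\ge0}\phi_j(x)p(y)^j .
\end{equation}
The $\phi_j$ are continuous functions on $\cO$, and $|\phi_0(x_0)|=1$.

\begin{lem}\label{remove}
Let $D(t):L^2(\nu_q)\to\cH$ be uniformly bounded linear operators such that $\sum_j\phi_jD(t)(p^jf)\to0$ as $t\downarrow0$, for all $f\in\cP$. Then there are neighborhoods $N_0$ of $x_0$ and $E$ of $y_0$ such that $1_{N_0}D(t)g\to0$ for all $g\in L^2(\nu_q)$ vanishing outside $E$.
\end{lem}
\begin{proof}
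By density the hypothesis holds for all $f\in L^2(\nu_q)$. Put $N_0=\{|\phi_0|>\frac12\}$ and $E=\{|p|<\epsilon\}$. Let $\Lambda<\infty$ be the supremum of $\limsup_{t\downarrow0}\|1_{N_0}D(t)g\|$ over all $g$ with $\|g\|\le1$ that vanish outside $E$. For such $g$, the function $p^jg$ vanishes outside $E$ and has norm at most $\epsilon^j$. So the hypothesis gives $\frac12\Lambda\le\Lambda\sum_{j\ge1}\|\phi_j\|_\infty\epsilon^j$. For small $\epsilon$ this forces $\Lambda=0$.
\end{proof}

\subsection{Position and binding energy}
The next lemma lets us read off the energy from time translations. For $s\in\R$ and small $t$, define $t_s$ by $1/t_s=1/t+s$.

\begin{lem}\label{adiab}
For $g\in L^2(\nu_q)$ and $s\in\R$ we have $U(t_s)g-e^{ist^2H(t)}U(t)g\to0$ as $t\downarrow0$.
\end{lem}
\begin{proof}
By density we may assume that $\psi(t)=U(t)g$ is a strong solution. Put $\|\phi\|_t=\|\phi\|+t\|\nabla\phi\|$ and $\mathfrak e_t=t^2h_t$. For $t\le1$ we have $t|B(\phi)|\le C\|\phi\|\,\|\phi\|_t$. So for large $C_0$ the form $\mathfrak e_t+C_0\|\cdot\|^2$ is uniformly equivalent to $\|\cdot\|_t^2$. In particular the group $e^{ist^2H(t)}$ is uniformly bounded for $\|\cdot\|_t$.

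By \eqref{energy}, $\frac d{dt}(th_t(\psi))=\frac12\|\nabla\psi\|^2\ge0$. Hence $\mathfrak e_t(\psi(t))\le t\,h_1(\psi(1))$, and $\|\psi(t)\|_t$ is bounded for $t\le1$.

For $s'$ between $0$ and $s$ we have $\frac d{ds'}\psi(t_{s'})=it_{s'}^2H(t_{s'})\psi(t_{s'})$ and $t_{s'}/t=1+O(t)$. The latter gives
$|(\mathfrak e_{t_{s'}}-\mathfrak e_t)(\phi,\phi')|\le Ct\|\phi\|_t\|\phi'\|_t$. For $\phi\in\cH^1$, differentiate $\langle e^{i(s'-s)t^2H(t)}\phi,\psi(t_{s'})\rangle$ in $s'$ and integrate from $0$ to $s$. This yields
\[
\bigl|\langle\phi,\psi(t_s)-e^{ist^2H(t)}\psi(t)\rangle\bigr|\le Ct\|\phi\|_t .
\]
Now take for $\phi$ the difference in the second argument, whose norm $\|\cdot\|_t$ is bounded.
\end{proof}

Let $\cO^\circ\subset\cO$ be the image of $A$. The maps $\re:\cO_\C\to\cO$ and $\lambda(y)=-\frac12|\im y|^2$ are well defined and continuous on $\cO_\C$.

\begin{thm}\label{resonance}
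Let $k$ be real, and let $g\in L^2(\nu_q)$ with $\|g\|=1$. Let $\mathbf y$ be a random point of $\cO_\C$ with law $|g|^2\nu_q$. As $t\downarrow0$ the following hold.
\begin{enumerate}
\item The position distribution $|U(t)g|^2dx$ on $\cO$ converges weakly to the law of $\re\mathbf y$.
\item The spectral measure of $t^2H(t)$ in the state $U(t)g$ converges weakly to the law of $-\frac12|\im\mathbf y|^2$.
\item The restriction of $\nu_q$ to $\cO^\circ$ is $|\Theta|^2dx$, and $U(t)g$ converges weakly in $\cH$ to $\Theta\,g|_{\cO^\circ}$. It converges in norm if and only if $\mathbf y\in\cO^\circ$ almost surely. This is always the case if $k>0$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Suppose that $y_0\notin x_0+iS$, and take $S'=S$ in \eqref{Phi}. Lemma \ref{local} with $\Phi=\Phi_S$ says that $\sum_j\phi_jU(t)(p^jf)\to0$ for $f\in\cP$. So Lemma \ref{remove} applies with $D=U$.

We draw two conclusions by compactness. First, suppose that $y_0\in\supp\nu_q$ lies outside $V+iS$. Then every $x_0$ is allowed, so $U(t)g'\to0$ for all $g'$ supported near $y_0$. This contradicts unitarity. Hence $\supp\nu_q\subset V+iS$, and $\lambda$ is locally constant on $\supp\nu_q$.

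Second, let $J\subseteq\cO$ be closed, and let $E\subseteq\supp\nu_q$ be compact with $\re E\cap J=\emptyset$. For fixed $x_0\in J$, cover $E$ by finitely many of the neighborhoods from Lemma \ref{remove}, and split $1_Eg$ accordingly. Then cover $J$ by finitely many of the resulting neighborhoods of the points $x_0$. This shows that $1_JU(t)(1_Eg)\to0$, and so
\[
\limsup_{t\downarrow0}\|1_JU(t)g\|^2\le\|(1-1_E)g\|^2 .
\]
Let $E$ increase to $\{y\in\supp\nu_q\mid\re y\notin J\}$. The right hand side tends to the probability that $\re\mathbf y\in J$. The portmanteau theorem gives (1).

(2) Fix $s\in\R$ and $y_0\in\supp\nu_q$. Put $\omega=e^{is\lambda(y_0)}$ and $S'=\{\eta\in S\mid|\eta|\ne|\im y_0|\}$. Then $y_0\notin x_0+iS'$ for every $x_0$. The function
\[
\Phi(x,y)=\bigl(e^{is(y-x)^2/2}-\omega\bigr)\Phi_{S'}(x,y)
\]
vanishes at $y=x+i\eta$ for all $\eta\in S$. Multiplying the Gaussian in $I_u$ by $e^{is(y-x)^2/2}$ replaces $t$ by $t_s$ in its exponent. So Lemma \ref{local} gives the hypothesis of Lemma \ref{remove} for
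\[
D(t)=\sum_{l=0}^M\binom Ml(-\omega)^{M-l}(t_{ls}/t)^{n/2}\,U(t_{ls}).
\]
Covering $\cO$ by finitely many neighborhoods, we find that $D(t)g'\to0$ for all $g'$ supported near $y_0$. By Lemma \ref{adiab} this means that
\[
\bigl(e^{ist^2H(t)}-\omega\bigr)^MU(t)g'\to0 .
\]
By the spectral theorem and H\"older's inequality, the same holds with $M$ replaced by $1$. Split $g$ into finitely many such $g'$, with $\lambda$ constant on the support of each. We obtain $e^{ist^2H(t)}U(t)g-U(t)(e^{is\lambda}g)\to0$. Pairing with $U(t)g$ shows that the characteristic functions converge, which proves (2).

(3) By (1) for $g=1$ and Proposition \ref{solves}, the measure $\re_*\nu_q$ equals $|\Theta|^2dx$ on $\cO^\circ$. Let $y\in V_\C$ represent a point of $\supp\nu_q$, with $\re y\in A$. Then $\bar y=wy$ for some $w\in\Wa$ fixing $\re y$. Outside a Lebesgue null set of values of $\re y$ this forces $w=1$, so that $y$ is real. Thus $\nu_q=|\Theta|^2dx$ on $\cO^\circ$.

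It follows that $g\mapsto\Theta g|_{\cO^\circ}$ is a contraction from $L^2(\nu_q)$ onto $\cH$. For $g\in\cP$ it is the weak limit of $U(t)g$, by Proposition \ref{solves} and boundedness. By density this holds for all $g$. Convergence in norm is equivalent to equality of the norms.
\end{proof}

\subsection{Passage through the resonance}
Let $k>0$, and consider the couplings $-k_\al/t$ for $t\in\R\setminus\{0\}$. They are repulsive before the resonance and attractive after it. A solution on $\R$ is a norm continuous function $\R\to\cH$ which is a solution on both half-lines. Let $w_0$ be the longest element of $W$. By Theorem \ref{basis}, the incoming and outgoing states with momentum $\mu$ are
\[
\Psi^{\rm in}_\mu(t)=\overline{\Psi^k_{-w_0\mu}(-t)}\quad(t<0),\qquad
\Psi^{\rm out}_\mu(t)=\Psi^{-k}_\mu(t)\quad(t>0).
\]
Put $\mathbf q=\prod_{\al\in R^+}q_\al$, and define polynomials $r_{\mu\mu'}$ in the $q_\al^{\pm1}$ by
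\[
P_{\mu'}(\,\cdot\,;q^{-1})=\sum_{\mu\le\mu'}r_{\mu\mu'}P_\mu(\,\cdot\,;q).
\]

\begin{thm}\label{sweep}
Every solution on $t<0$ extends uniquely to a solution on $\R$. For $t>0$,
\[
\langle\Psi^{\rm out}_{\mu'}(t),\Psi^{\rm in}_\mu(t)\rangle=\mathbf q\Bigl(\frac{W_{\mu'}(q^{-1})}{W_\mu(q)}\Bigr)^{1/2}r_{\mu\mu'} .
\]
In particular only transitions upward in the dominance order occur. The probability to return to the initial free state $m_\mu$ is $e^{-2\pi\sigma_\mu}$.
\end{thm}
\begin{proof}
By Theorem \ref{resonance}(3), a solution on $t<0$ has a norm limit $\phi$ at $0$. Apply the same statement to $-k$, with $g=\phi/\Theta_{-k}$ on $\cO^\circ$ and $g=0$ elsewhere. This gives a solution on $t>0$ with norm limit $\phi$. It is unique by unitarity.

We have $W(q^{-1})=\mathbf q^{-1}W(q)$, and hence $\Theta_{-k}=\mathbf q^{1/2}\,\overline{\Theta_k}$ on $A$. Also $\overline{P_{-w_0\mu}}=P_\mu$ on $V$. So as $t\downarrow0$,
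\[
\Psi^{\rm in}_\mu(t)\to\Bigl(\frac{W_\mu(q)}{W(q)}\Bigr)^{1/2}\overline{\Theta_k}\,P_\mu(\cdot;q),\qquad
\Psi^{\rm out}_{\mu'}(t)\to\mathbf q\Bigl(\frac{W_{\mu'}(q^{-1})}{W(q)}\Bigr)^{1/2}\overline{\Theta_k}\,P_{\mu'}(\cdot;q^{-1}).
\]
The first limit is in norm and the second is weak. The scalar product does not depend on $t$, and \eqref{orth} evaluates its limit. For the last claim use $r_{\mu\mu}=1$ and $W_\mu(q^{-1})=W_\mu(q)\prod_{\al\in R_\mu^+}q_\al^{-1}$.
\end{proof}

\begin{eg}
Take two particles on the circle, starting in the condensate $\mu=0$. They return to it with probability $q$. For $j\ge1$ we have $r_{0,(j,-j)}=q^j-q^{j-2}$, so they leave with momentum $(j,-j)$ with probability $(1-q)(1-q^2)q^{2j-2}$. These probabilities add up to one.
\end{eg}

\section{The Bose gas on the circle}

Take $V=\R^N$, $Y=\Z^N$ and $R$ of type $A_{N-1}$. Rescale $x$ by $L$ and $t$ by $L^2$, and reverse time. Then \eqref{LLeq} on $t<0$ becomes \eqref{SE} with $k=\pm\gamma/L$. Thus $q=\tau^{\pm1}$, where
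\[
\tau=e^{-2\pi\gamma/L}\in(0,1).
\]
Write $z_j=e^{-2\pi ix_j/L}$ and $(\tau;\tau)_N=\prod_{j=1}^N(1-\tau^j)$. Then $W(\tau)=(\tau;\tau)_N/(1-\tau)^N$. The \emph{condensate} is the solution of \eqref{LLeq} which is asymptotic, up to a phase, to the constant function as $t\to-\infty$. It corresponds to $g=1$.

\begin{thm}\label{gas}
As $t\uparrow0$, the position distribution of the condensate has the following weak limit.
\begin{enumerate}
\item In the repulsive case the limit is
\[
\frac{(\tau;\tau)_N}{N!\,(1-\tau)^N}\prod_{i<j}\frac{|z_i-z_j|^2}{|z_i-\tau z_j|^2}\prod_{i=1}^N\frac{dx_i}L .
\]
\item In the attractive case the particles gather in a random number $r$ of clusters. List the clusters in uniformly random order. Their sizes $l_1+\cdots+l_r=N$ and positions $x_1,\ldots,x_r$ have the law
\begin{equation}\label{clusters}
\frac{(\tau;\tau)_N}{r!}\det\Bigl(\frac1{1-\tau^{(l_i+l_j)/2}z_i/z_j}\Bigr)_{i,j=1}^r\prod_{i=1}^r\frac{dx_i}L .
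\end{equation}
Moreover, $t^2$ times the energy converges in law to $-\frac{\gamma^2}{24}\sum_il_i(l_i^2-1)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Theorem \ref{resonance} and Proposition \ref{planch}.

For (2), replace a cluster of size $l$ at $z$ by the string $\{z\tau^{j-(l+1)/2}\}_{j=1}^l$. This turns \eqref{clusters} into a compactly supported measure on $\{y\in\cO_\C\mid\bar y=y\}$. It is positive, because the matrix entries are $\sum_{a\ge0}\tau^{a(l_i+l_j)/2}(z_i/z_j)^a$ and so form a Gram matrix. By Theorem \ref{resonance} it suffices to show that this measure is $\nu_{1/\tau}$. The energy statement then follows from $\sum_{j=1}^l(j-\frac{l+1}2)^2=l(l^2-1)/12$.

The products $f_N=\prod_{i=1}^N\phi(z_i)$, with $\phi=\sum_j\phi_jz^j$ a Laurent polynomial, span $\cP$. By Proposition \ref{planch} we need only compare integrals of the $f_N$. For Laurent polynomials $\phi^{(l)}$ put $T_l=(\tau^{l(a+b)/2}\phi^{(l)}_{a-b})_{a,b\ge0}$. Fredholm's expansion and the identity $\det(1+T'T'')=\det(1+T''T')$ give, as power series in $\zeta$,
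\begin{equation}\label{fred}
\sum_{r\ge0}\frac1{r!}\sum_{l_1,\ldots,l_r\ge1}\int\det\Bigl(\frac1{1-\tau^{(l_i+l_j)/2}z_i/z_j}\Bigr)\prod_{i=1}^r\zeta^{l_i}\phi^{(l_i)}(z_i)\frac{dx_i}L=\det\Bigl(1+\sum_{l\ge1}\zeta^lT_l\Bigr).
\end{equation}

Consider the band matrix $\mathsf B=(\tau^{(a+b)/2}\phi_{a-b})_{a,b\in\Z}$. A subscript $+$ or $-$ denotes restriction to nonnegative or negative indices. Give a closed path $(a_1,\ldots,a_m,a_{m+1}=a_1)$ in $\Z$ the weight $\prod_{j=1}^m\tau^{a_j}\phi_{a_j-a_{j+1}}$. Let $b_m(\tau)$ be the total weight of the closed paths of length $m$ with minimum $0$. It is a polynomial in $\tau$, and $\operatorname{tr}(\mathsf B_+)^m=b_m(\tau)/(1-\tau^m)$.

By Cauchy's determinant, the density in (1) equals
$\frac{(\tau;\tau)_N}{N!}\tau^{-N(N-1)/2}\det\bigl((1-\tau z_i/z_j)^{-1}\bigr)$. So \eqref{fred}, with $\phi^{(1)}=-\phi$ and $\phi^{(l)}=0$ for $l>1$, gives
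\[
\sum_{N\ge0}\frac{\tau^{N(N-1)/2}}{(\tau;\tau)_N}\ell_\tau(f_N)(-\zeta)^N=\det(1-\zeta\mathsf B_+)=\exp\Bigl(-\sum_{m\ge1}\frac{\zeta^m}m\frac{b_m(\tau)}{1-\tau^m}\Bigr).
\]
The coefficients on the two outer sides are rational in $\tau$. Substituting $(1/\tau,\zeta/\tau)$ for $(\tau,\zeta)$ gives
\begin{equation}\label{inv}
\sum_{N\ge0}\frac{\ell_{1/\tau}(f_N)}{(\tau;\tau)_N}\zeta^N=\exp\Bigl(\sum_{m\ge1}\frac{\zeta^m}m\frac{b_m(1/\tau)}{1-\tau^m}\Bigr).
\end{equation}
Negating a path and reversing its direction preserves its increments. Hence $b_m(1/\tau)$ is the total weight of the closed paths with maximum $0$. So $b_m(1/\tau)/(1-\tau^m)$ is the total weight of the closed paths that meet $\Z_{\ge0}$.

Truncate $\mathsf B$ to a finite interval of indices. For the truncation, Jacobi's identity for complementary minors reads
\[
\det\bigl((1-\zeta\mathsf B)^{-1}\bigr)_+=\det(1-\zeta\mathsf B_-)/\det(1-\zeta\mathsf B).
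\]
The coefficient of $\zeta^m/m$ in its logarithm is the total weight of the closed paths of length $m$ in the interval that meet $\Z_{\ge0}$. Such paths are bounded below, and their weights decay geometrically with their height. We may therefore remove the truncation coefficient by coefficient. It follows that \eqref{inv} equals $\det\bigl(1+\sum_l\zeta^l(\mathsf B^l)_+\bigr)$.

Finally, matrix multiplication shows that $(\mathsf B^l)_+=T_l$ for $\phi^{(l)}(z)=\prod_{j=1}^l\phi(z\tau^{j-(l+1)/2})$. Comparing coefficients of $\zeta^N$ in \eqref{fred} and \eqref{inv} completes the proof.
\end{proof}

\begin{cor}\label{cuts}
In the attractive case the multiset of cluster sizes has the following law. Put $N$ points in a row, cut the $j$th link with probability $\tau^j$, independently for $1\le j<N$, and record the sizes of the pieces. In particular:
\begin{enumerate}
\item No bound state forms with probability $\tau^{N(N-1)/2}$. All particles form a single bound state with probability $(\tau;\tau)_{N-1}$.
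\item Let $N,L\to\infty$ with $N/L\to\rho$ and $\gamma$ fixed, and put $\beta=1-e^{-2\pi\gamma\rho}$. Then the number of clusters of size $l$, and the total number of clusters, both divided by $L$, converge in probability to
\[
\frac1{2\pi\gamma}\Bigl(\frac{\beta^l}l-\frac{\beta^{l+1}}{l+1}\Bigr)\qquad\text{and}\qquad\frac{\beta}{2\pi\gamma}
\]
respectively.
\end{enumerate}
\end{cor}
\begin{proof}
Take constants $\phi^{(l)}=v_l$ in \eqref{fred}. The right hand side becomes $\prod_{a\ge0}(1+\sum_lv_l\zeta^l\tau^{al})$. So the cluster sizes are distributed as the multiplicities of the values in a random integer sequence $a_1\ge\cdots\ge a_N\ge0$ with law $(\tau;\tau)_N\tau^{a_1+\cdots+a_N}$. With $a_{N+1}=0$ we have $\sum_ja_j=\sum_jj(a_j-a_{j+1})$. Hence the gaps $a_j-a_{j+1}$ are independent, and the $j$th gap is nonzero with probability $\tau^j$. This proves the rule and (1).

The number of pieces of size $l$ is a sum of at most $N$ indicator variables, each depending on at most $l+1$ consecutive links. Its variance is therefore $O(N)$. Its mean divided by $L$ is a Riemann sum for
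\[
\int_0^\rho e^{-4\pi\gamma s}(1-e^{-2\pi\gamma s})^{l-1}ds=\frac1{2\pi\gamma}\int_0^\beta(1-v)v^{l-1}dv,
\]
up to boundary terms of order $1/L$. The total number of pieces is one plus the number of cuts. It has mean $(1-\tau^N)/(1-\tau)$ and variance at most $N$. This proves (2).
\end{proof}

\begin{rema}
{\bf (i)} The energy in Theorem \ref{gas}(2) is the sum of the energies of McGuire's bound states \cite{Mc} at coupling $-\gamma/|t|$. The decomposition of $\nu_{1/\tau}$ into strings is a version of the one known for $q$-bosons, cf.\ \cite{BCPS}. We included a direct proof.\\
{\bf (ii)} The measure in Theorem \ref{gas}(1) is Gaudin's interpolation between Poisson statistics and the circular unitary ensemble. Its correlation functions in the thermodynamic limit are known in determinantal form \cite{Ga66,Fo}. The sweep thus also gives exact correlations for the repulsive gas at the resonance.\\
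{\bf (iii)} For slow sweeps, $\gamma\rho\to\infty$, the density of clusters is asymptotic to $1/2\pi\gamma$, and the fraction of clusters of size $l$ tends to $1/l(l+1)$. Here and in Corollary \ref{cuts} the thermodynamic limit is taken after the limit $t\uparrow0$.
\end{rema}

\begin{thebibliography}{99}
\bibitem{BLR} G. Barraquand, P. Le Doussal, A. Rosso, \emph{Stochastic growth in time dependent environments}, arXiv:1909.11557.
\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem{BCPS} A. Borodin, I. Corwin, L. Petrov, T. Sasamoto, \emph{Spectral theory for the $q$-Boson particle system}, Compos. Math. {\bf 151} (2015), 1--67.
\bibitem{BPG} H. Buljan, R. Pezer, T. Gasenzer, \emph{Fermi-Bose transformation for the time-dependent Lieb-Liniger gas}, arXiv:0709.1444.
\bibitem{Ch} I. Cherednik, \emph{Affine extensions of Knizhnik-Zamolodchikov equations and Lusztig's isomorphisms}, in: Special functions (Okayama, 1990), Springer, 1991, 63--77.
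\bibitem{vD} J.F. van Diejen, \emph{Gaudin's determinantal norm formula and Hall-Littlewood polynomials}, arXiv:2611.30987.
\bibitem{Do} T.C. Dorlas, \emph{Orthogonality and completeness of the Bethe ansatz eigenstates of the nonlinear Schroedinger model}, Comm. Math. Phys. {\bf 154} (1993), 347--376.
\bibitem{EOS} E. Emsiz, E.M. Opdam, J.V. Stokman, \emph{Periodic integrable systems with delta-potentials}, Comm. Math. Phys. {\bf 264} (2006), 191--225.
\bibitem{Fo} P.J. Forrester, \emph{Circulant $L$-ensembles in the thermodynamic limit}, arXiv:2109.07659.
\bibitem{Ga66} M. Gaudin, \emph{Une famille \`a un param\`etre d'ensembles unitaires}, Nuclear Phys. {\bf 85} (1966), 545--575.
\bibitem{Ga} M. Gaudin, \emph{Boundary energy of a Bose gas in one dimension}, Phys. Rev. A {\bf 4} (1971), 386--394.
\bibitem{GS} E. Gutkin, B. Sutherland, \emph{Completely integrable systems and groups generated by reflections}, Proc. Nat. Acad. Sci. USA {\bf 76} (1979), 6057--6059.
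\bibitem{Ha} E. Haller et al., \emph{Realization of an excited, strongly correlated quantum gas phase}, Science {\bf 325} (2009), 1224--1227.
\bibitem{HS} J.T. Hartwig, J.V. Stokman, \emph{Extended trigonometric Cherednik algebras and nonstationary Schr\"odinger equations with delta-potentials}, J. Math. Phys. {\bf 54} (2013), 021702.
\bibitem{HO} G.J. Heckman, E.M. Opdam, \emph{Yang's system of particles and Hecke algebras}, Ann. of Math. {\bf 145} (1997), 139--173.
\bibitem{Ki} J. Kisy\'nski, \emph{Sur les op\'erateurs de Green des probl\`emes de Cauchy abstraits}, Studia Math. {\bf 23} (1964), 285--328.
\bibitem{K} V.E. Korepin, \emph{Calculation of norms of Bethe wave functions}, Comm. Math. Phys. {\bf 86} (1982), 391--418.
\bibitem{LL} E.H. Lieb, W. Liniger, \emph{Exact analysis of an interacting Bose gas. I}, Phys. Rev. {\bf 130} (1963), 1605--1616.
\bibitem{M1} I.G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Publ. Ramanujan Inst. {\bf 2}, Madras, 1971.
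\bibitem{M2} I.G. Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. {\bf 45} (2000/01), B45a.
\bibitem{MCSS} R.K. Malla, V.Y. Chernyak, C. Sun, N.A. Sinitsyn, \emph{Coherent reaction between molecular and atomic Bose-Einstein condensates: integrable model}, arXiv:2112.12302.
\bibitem{Mc} J.B. McGuire, \emph{Study of exactly soluble one-dimensional $N$-body problems}, J. Math. Phys. {\bf 5} (1964), 622--636.
\bibitem{Ol} M. Olshanii, \emph{Atomic scattering in the presence of an external confinement and a gas of impenetrable bosons}, Phys. Rev. Lett. {\bf 81} (1998), 938--941.
\bibitem{Op} E.M. Opdam, \emph{On the spectral decomposition of affine Hecke algebras}, J. Inst. Math. Jussieu {\bf 3} (2004), 531--648.
\bibitem{Pa} P.R. Pasnoori, \emph{Quantum Knizhnik-Zamolodchikov equations and integrability of quantum field theories with time-dependent interaction strength}, Phys. Rev. B {\bf 113} (2026), 094514.
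\bibitem{Pl} \emph{Plancherel formula for repulsive Robin Laplacians on Weyl alcoves and discrete Fourier transform for Macdonald spherical functions}, preprint, arXiv:2612.35784.
\bibitem{Si} N.A. Sinitsyn, E.A. Yuzbashyan, V.Y. Chernyak, A. Patra, C. Sun, \emph{Integrable time-dependent quantum Hamiltonians}, Phys. Rev. Lett. {\bf 120} (2018), 190402.
\bibitem{TW} C.A. Tracy, H. Widom, \emph{The dynamics of the one-dimensional delta-function Bose gas}, arXiv:0808.2491.
\bibitem{Yu} E.A. Yuzbashyan, \emph{Integrable time-dependent Hamiltonians, solvable Landau-Zener models and Gaudin magnets}, arXiv:1802.01571.
\end{thebibliography}
\end{document}
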